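\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\scrit}{s_{\mathrm{crit}}}

\begin{document}

\title[A short proof of local well-posedness for 2-$d$ stochastic NLW]
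{A short proof of local well-posedness for the two-dimensional
stochastic nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71, 60H15}
\keywords{stochastic nonlinear wave equation; Wick power; white noise;
multiplier; critical regularity}

\begin{abstract}
We give a short proof of the theorem of Gubinelli, Koch, and Oh that the
renormalized stochastic nonlinear wave equations on the two-dimensional torus
are pathwise locally well-posed. It covers their full range of regularities,
including the critical ones. The Wick powers are constructed directly as
multipliers, from one second moment computation and H\"older's inequality.
We use neither hypercontractivity, nor Kolmogorov's criterion, nor the
fractional Leibniz rule, and one contraction handles both critical and
subcritical data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear wave equations}

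Fix an integer $k\ge2$. This paper concerns real-valued solutions of the
stochastic nonlinear wave equation (SNLW) on $\T^2=(\R/\Z)^2$:
\begin{equation}\label{SNLW}
\begin{cases}
\dt^2u-\Delta u\pm u^k=\xi\\
(u,\dt u)|_{t=0}=\phi=(\phi_0,\phi_1)\in\HH^s:=H^s(\T^2)\times H^{s-1}(\T^2).
\end{cases}
\end{equation}
The forcing is a space-time white noise. That is, $\xi=\sum_{n\in\Z^2}\dot\beta_ne_n$,
where $e_n(x)=e^{2\pi in\cdot x}$ and the $\beta_n$ are complex Brownian motions
with $\E|\beta_n(t)|^2=t$, independent apart from the relation
$\beta_{-n}=\overline{\beta_n}$. Stopping times refer to their completed filtration.

The solutions of \eqref{SNLW} are distributions, and the power $u^k$ has to be
renormalized. Gubinelli, Koch, and Oh \cite{GKO} found the appropriate
renormalization and proved local well-posedness down to the regularity
threshold of the deterministic theory. Oh, Robert, and Tzvetkov \cite{ORT}
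extended this to compact surfaces, and Oh and Thomann \cite{OT} treated
the related problem with random initial data. Shorter arguments, with
Sobolev's inequality in place of the Strichartz estimates, appear in
\cite[Section 4]{GKOT} and \cite{Tol}. They require smoother data
($s\ge\frac23$ rather than $s>\frac14$ for the cubic equation in \cite{Tol}),
and they still rest on Wiener chaos estimates and on product estimates in
fractional Sobolev spaces. Our purpose is to prove the full theorem of \cite{GKO}
without these tools.

\subsection{The renormalized equation}

We write
\[
S(t)\phi=\cos(t|\nabla|)\phi_0+\frac{\sin(t|\nabla|)}{|\nabla|}\phi_1,
\qquad
\I F(t)=\int_0^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}F(\tau)\,d\tau .
\]
With $\lambda_n=2\pi|n|$, the stochastic convolution $\Psi=\I\xi$ is
\[
\Psi(t)=\sum_{n\in\Z^2}\psi_n(t)e_n,\qquad
\psi_n(t)=\int_0^t\frac{\sin((t-\tau)\lambda_n)}{\lambda_n}\,d\beta_n(\tau),
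\]
where the integrand is read as $t-\tau$ for $n=0$. Let $\Psi_N$ be the sum over
$|n|\le N$, and let $\alpha_N(t)=\E[\Psi_N(t,x)^2]$. Define the Hermite
polynomials and the truncated Wick powers by
\begin{equation}\label{herm}
e^{\mu x-\frac12\alpha\mu^2}=\sum_{\ell\ge0}\frac{\mu^\ell}{\ell!}H_\ell(x;\alpha),
\qquad
\wick{\Psi_N^\ell}=H_\ell(\Psi_N;\alpha_N).
\end{equation}
We show in Section \ref{SEC:2} that $\wick{\Psi_N^\ell}$ has a limit
$\wick{\Psi^\ell}$ as $N\to\infty$. The renormalization of \cite{GKO} replaces
the $k$th power of $u=\Psi+v$ by
\[
\wick{u^k}=F_\Psi(v):=v^k+\sum_{\ell=1}^k\binom k\ell\wick{\Psi^\ell}\,v^{k-\ell}.
\]
Accordingly, $u=\Psi+v$ is a mild solution of the Wick ordered SNLW if
\begin{equation}\label{mild}
v=\Gamma_\phi(v):=S(t)\phi\mp\I F_\Psi(v).
\end{equation}
This decomposition of $u$ goes back to \cite{McK,Bou,DPD}.

\subsection{Main result}

Set $\scrit=\max\big(1-\frac2{k-1},\,\frac34-\frac1{k-1},\,0\big)$.
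The range of regularities is
\begin{equation}\label{range}
s\ge\scrit\quad\text{if }k\ge4,\qquad\qquad s>\scrit\quad\text{if }k=2,3.
\end{equation}
For $0<s<1$, a pair $(q,r)$ with $2\le q\le\infty$ and $2\le r<\infty$ is
\emph{$s$-admissible} if
\[
\tfrac1q+\tfrac2r=1-s\qquad\text{and}\qquad\tfrac2q+\tfrac1r\le\tfrac12 .
\]
A pair $(\wt q,\wt r)$ is \emph{dual $s$-admissible} if the pair of conjugate
exponents $(\wt q\,',\wt r\,')$ is $(1-s)$-admissible. We call an $s$-admissible
pair $(q,r)$ \emph{suitable} if some dual $s$-admissible pair satisfies
\begin{equation}\label{suit}
q\ge k\wt q\qquad\text{and}\qquad r\ge k\wt r .
\end{equation}
These are the pairs used in \cite{GKO}; Lemma \ref{LEM:exp} exhibits one. Put
\[
X^s(T)=C([0,T];H^s)\cap C^1([0,T];H^{s-1})\cap L^q([0,T];L^r),
\]
equipped with the sum of the three norms.

\begin{theorem}[{\cite[Theorem 1.1]{GKO}}]\label{THM}
Let $k\ge2$, let $s$ satisfy \eqref{range}, and let $\phi\in\HH^s$.
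There are an almost surely positive stopping time $T$ and a mild solution
$u$ of the Wick ordered SNLW on $[0,T]$ such that, for every $\eps>0$,
\[
u\in\Psi+C([0,T];H^\sigma)\subset C([0,T];H^{-\eps}),
\qquad\sigma=\min(s,1-\eps).
\]
If $\sigma$ satisfies \eqref{range}, as it does for small $\eps$, then for any
suitable $\sigma$-admissible pair $u$ lies in $\Psi+X^\sigma(T)$ and is the only
solution in this class. Moreover, all data in a neighborhood of $\phi$ in $\HH^s$
have solutions on $[0,T]$, and $u-\Psi\in C([0,T];H^\sigma)$ is almost surely a
Lipschitz function of the data there.
\end{theorem}

Let us explain the idea. For $N\le M\le2N$, the difference
$D=\wick{\Psi_M^\ell}-\wick{\Psi_N^\ell}$ at a given point is a polynomial in two
Gaussians of variance $O(\log N)$. Its moments are therefore at most powers of
$\log N$. On the other hand, its averages $A_hD$ over squares of side $h=N^{-1/2}$
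have polynomially small variance. We need to integrate $D$ against products
$G=v^{k-\ell}g$ of Sobolev functions, and such a product differs from its own
averages by a power of $h$. Hence both terms in
\begin{equation}\label{split}
\int DG\,dx=\int(A_hD)\,G\,dx+\int D\,(G-A_hG)\,dx
\end{equation}
are polynomially small. Any negative power of $N$ absorbs the logarithms,
so H\"older's inequality is accurate enough at every step. Summing over dyadic
$N$ constructs the Wick powers and bounds their products with $v$ at the same time.

\begin{remark}
In \cite{GKO}, the Wick powers are first constructed in
$C([0,T];W^{-\eps,\infty})$ by means of hypercontractivity, multiple convolution
sums, estimates on time increments, and Kolmogorov's criterion. The products are
then estimated by the Coifman--Meyer theorem, transference, and interpolation
between the energy and Strichartz norms and between their duals.
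Proposition \ref{PROP:wick} replaces all of these steps. We also do without the
optimization over exponents and the second fixed point argument for $s=\scrit$.
Beyond textbook facts, the only result we import is the linear Strichartz
estimate on $\R^2$, which \cite{GKO} imports as well. We do not reprove the time
continuity of $\wick{\Psi^\ell}$ for $\ell\ge2$, since Theorem \ref{THM}
neither asserts nor needs it.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Playing a logarithmic bound against polynomial
convergence in $L^2$ is the idea behind Nelson's construction of the
$P(\phi)_2$ measure \cite{Nel,Sim}, where it is combined with hypercontractivity.
Measuring smoothness by translations, and splittings such as \eqref{split}, are
classical in approximation theory \cite{Nik}. Powers of the covariance are
estimated in physical space in \cite{ORT}, and Wick powers that are only
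integrable in time are used in \cite{OT}. The treatment of the term $v^k$ is that
of the deterministic theory \cite{LS}, with exponents from among those in
\cite{GKO}. What we add is the direct multiplier construction of Section \ref{SEC:2}.
\end{remark}

\section{On the stochastic convolution and its Wick powers}\label{SEC:2}

Throughout, $0\le t\le1$. In this section, we fix $0<s,a<1$ and $2\le r<\infty$ with
\begin{equation}\label{room}
\frac{k-1}r<\frac{1+a}2 .
\end{equation}
Let $B=H^s\cap L^r$, with norm $\|f\|_B=\max(\|f\|_{H^s},\|f\|_{L^r})$,
so that $\|1\|_B=1$. Let $\M=\M(s,r,a)$ be the space of distributions $Z$ on
$\T^2$ for which
\[
\|Z\|_\M:=\sup\big\{\|Zf_1\cdots f_{k-1}\|_{H^{-a}}:\
f_j\in C^\infty(\T^2),\ \|f_j\|_B\le1\big\}<\infty .
\]
Taking all $f_j=1$ gives $\|Z\|_{H^{-a}}\le\|Z\|_\M$. The norm is lower
semicontinuous under convergence in $H^{-a}$, so $\M$ is a Banach space.
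Smooth functions are dense in $B$. Thus multiplication by $Z\in\M$ has a unique
continuous extension to factors $f_j\in B$, and taking some of them equal to $1$ gives
\begin{equation}\label{mult}
\|Zf_1\cdots f_m\|_{H^{-a}}\le\|Z\|_\M\prod_{j=1}^m\|f_j\|_B,
\qquad0\le m\le k-1 .
\end{equation}

\begin{proposition}\label{PROP:wick}
Let $\ell\in\N$ and $1\le p<\infty$. There is $\delta>0$ such that
\begin{equation}\label{cauchy}
\big\|\wick{\Psi_M^\ell(t)}-\wick{\Psi_N^\ell(t)}\big\|_{L^p(\Omega;\M)}\les N^{-\delta}
\end{equation}
uniformly in $M\ge N\ge1$ and $t\in[0,1]$. Consequently, $\wick{\Psi_N^\ell}$
converges in $L^p(\Omega\times[0,1];\M)$ to a limit $\wick{\Psi^\ell}$.
In addition, $\Psi\in C([0,1];H^{-\eps})$ for all $\eps>0$, almost surely.
\end{proposition}

The proof uses one deterministic lemma. For $0<h\le1$, let
$Q_h=[-\frac h2,\frac h2]^2$ and
\[
A_hf(x)=h^{-2}\int_{Q_h}f(x+y)\,dy .
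\]
Put $b=\min(s,a)$. By \eqref{room}, all sufficiently large $p<\infty$ satisfy
\begin{equation}\label{p}
\frac{k-1}r+\frac2p\le\frac{1+a}2 .
\end{equation}

\begin{lemma}\label{LEM:avg}
Assume \eqref{p}. For smooth $Z$ and $0<h\le1$, we have
\[
\|Z\|_\M\les\|A_hZ\|_{L^p}+h^{b/p}\|Z\|_{L^p}.
\]
\end{lemma}

\begin{proof}
By duality, we must bound $\int ZG\,dx$ for $G=f_1\cdots f_k$, where the $f_j$ are
smooth, $\|f_j\|_B\le1$ for $j<k$, and $\|f_k\|_{H^a}\le1$. Let $r_j=r$ for $j<k$,
and let $r_k=\frac2{1-a}$. Sobolev's inequality and \eqref{p} give
\[
\|f_j\|_{L^{r_j}}\les1,\qquad\sum_{j=1}^k\frac1{r_j}\le1-\frac2p .
\]
In particular, $\|G\|_{L^{p'}}\les1$.

Write $\tau_yf=f(\cdot+y)$. The increment $\tau_yf_j-f_j$ is $O(1)$ in $L^{r_j}$,
and it is $O(|y|^b)$ in $L^2$ by Plancherel's identity. H\"older's inequality yields
\[
\|\tau_yf_j-f_j\|_{L^{\rho_j}}\les|y|^{b/p},\qquad\text{where}\quad
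\frac1{\rho_j}=\frac1p\cdot\frac12+\Big(1-\frac1p\Big)\frac1{r_j}\le\frac1{r_j}+\frac1p .
\]
Now
\[
\tau_yG-G=\sum_{j=1}^k\Big(\prod_{i<j}\tau_yf_i\Big)(\tau_yf_j-f_j)\Big(\prod_{i>j}f_i\Big),
\]
and $\frac1{\rho_j}+\sum_{i\ne j}\frac1{r_i}\le\frac1{p'}$.
Hence $\|\tau_yG-G\|_{L^{p'}}\les|y|^{b/p}$, and averaging over $y\in Q_h$ gives
$\|G-A_hG\|_{L^{p'}}\les h^{b/p}$. Since $A_h$ is symmetric, \eqref{split}
holds with $Z$ in place of $D$. We conclude by applying H\"older's inequality to its two terms.
\end{proof}

We also recall that centered, jointly Gaussian random variables $f$ and $g$ satisfy
\begin{equation}\label{wickid}
\E\big[H_\ell(f;\E f^2)\,H_\ell(g;\E g^2)\big]=\ell!\,(\E[fg])^\ell .
\end{equation}
To see this, compare the coefficients of $\mu^\ell\nu^\ell$ in
$\E\big[e^{\mu f-\frac12\mu^2\E f^2}e^{\nu g-\frac12\nu^2\E g^2}\big]=e^{\mu\nu\E[fg]}$.

\begin{proof}[Proof of Proposition \ref{PROP:wick}]
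For $n\ne0$, we have
\[
\lambda_n\psi_n(t)=\sin(t\lambda_n)\int_0^t\cos(\tau\lambda_n)\,d\beta_n(\tau)
-\cos(t\lambda_n)\int_0^t\sin(\tau\lambda_n)\,d\beta_n(\tau),
\]
while $\psi_0(t)=\int_0^t\beta_0\,d\tau$. Thus each $\psi_n$ is continuous, and
Doob's inequality gives
\begin{equation}\label{doob}
\E\sup_{t\le1}|\psi_n(t)|^2\les\jb n^{-2}.
\end{equation}
It follows that $\sum_n\jb n^{-2\eps}\sup_t|\psi_n(t)|^2<\infty$ almost surely,
which proves the last assertion.

For \eqref{cauchy}, we may increase $p$ so that \eqref{p} holds. We may also assume
$N\le M\le2N$, since the general case follows by summing a geometric series.
Fix $t$ and drop it from the notation. Set
\[
D=\wick{\Psi_M^\ell}-\wick{\Psi_N^\ell},\qquad L=\log(2N),\qquad h=N^{-1/2}.
\]
Then $\E[\Psi_M(x)\Psi_N(y)]=K_N(x-y)$, where $K_N=\sum_{|n|\le N}\E|\psi_n|^2e_n$.
By \eqref{doob},
\begin{equation}\label{cov}
|K_N|,\,|K_M|\le\alpha_M\les L,\qquad\|K_M-K_N\|_{L^2}\les N^{-1}.
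\end{equation}

We first bound $D$ pointwise. By \eqref{herm}, $\wick{\Psi_N^\ell}(x)$ has the law of
$\alpha_N^{\ell/2}H_\ell(g;1)$ with $g$ a standard Gaussian, and likewise for $M$.
Therefore, for every $1\le m<\infty$,
\begin{equation}\label{log}
\|D(x)\|_{L^m(\Omega)}+\|A_hD(x)\|_{L^m(\Omega)}\les_mL^{\ell/2},
\end{equation}
where the second term is bounded by Minkowski's inequality.

Next, \eqref{wickid} gives $\E[D(x)D(y)]=\ell!\,(K_M^\ell-K_N^\ell)(x-y)$.
By the Cauchy--Schwarz inequality in $y$ and \eqref{cov},
\begin{align*}
\E|A_hD(x)|^2&=\ell!\,h^{-4}\int_{Q_h}\int_{Q_h}(K_M^\ell-K_N^\ell)(y-y')\,dy\,dy'\\
&\les h^{-1}\|K_M^\ell-K_N^\ell\|_{L^2}\les N^{-1/2}L^{\ell-1}.
\end{align*}
Together with \eqref{log}, this shows that, for some $C=C(\ell,p)$,
\[
\E|A_hD(x)|^p\le\big(\E|A_hD(x)|^2\big)^{\frac12}\big(\E|A_hD(x)|^{2p-2}\big)^{\frac12}
\les N^{-1/4}L^C .
\]
We integrate this bound and \eqref{log} in $x$ and apply Lemma \ref{LEM:avg}. The result is
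\[
\E\|D\|_\M^p\les\E\|A_hD\|_{L^p}^p+h^b\,\E\|D\|_{L^p}^p\les(N^{-1/4}+N^{-b/2})L^C,
\]
which proves \eqref{cauchy}.
\end{proof}

\begin{remark}\label{REM:same}
The Wick powers do not depend on $(s,r,a)$ and agree with those of \cite{GKO} for
almost every $(\omega,t)$, since all are limits of the same sequence in
$L^1(\Omega\times[0,1];H^{-1})$. The products agree too. In each case they are the
usual products when the $f_j$ are smooth, and they are continuous in $f_j\in B$.
Thus \eqref{mild} is the same equation as in \cite{GKO}, whatever exponents are used.
\end{remark}

\section{Proof of Theorem \ref{THM}}\label{SEC:3}

\subsection{Strichartz estimates}

Let $0<s<1$, let $(q,r)$ be $s$-admissible, and let $(\wt q,\wt r)$ be dual $s$-admissible.
We use the classical estimate \cite{GV,LS} in the form given in \cite[Corollary 1.3]{KT}:
the solution of $(\dt^2-\Delta)U=F$ on $[0,T]\times\R^2$ satisfies
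\begin{equation}\label{KT}
\|(U,\dt U)\|_{C_T(\dot H^s\times\dot H^{s-1})}+\|U\|_{L^q_TL^r}
\les\|(U,\dt U)(0)\|_{\dot H^s\times\dot H^{s-1}}+\|F\|_{L^{\wt q}_TL^{\wt r}} .
\end{equation}
The subscript $T$ refers to the time interval $[0,T]$.

\begin{lemma}\label{LEM:str}
On $\T^2$, uniformly in $0<T\le1$, we have
\[
\|S(t)\phi+\I(F_1+F_2)\|_{X^s(T)}
\les\|\phi\|_{\HH^s}+\|F_1\|_{L^1_TH^{s-1}}+\|F_2\|_{L^{\wt q}_TL^{\wt r}} .
\]
\end{lemma}

\begin{proof}
Suppose first that $F_1=0$. Take $\chi\in C_c^\infty(\R^2)$ with
$\sum_{n\in\Z^2}\chi(\cdot+n)=1$, and let $U$ be the solution on $\R^2$ with data
$\chi\phi$ and forcing $\chi F_2$. By finite speed of propagation, $U(t)$ is supported
in a fixed ball, and its periodization is $S(t)\phi+\I F_2$. For distributions
supported in this ball, the $\dot H^\gamma$ and $H^\gamma$ norms are equivalent when
$|\gamma|<1$. Periodization of such distributions, and multiplication of periodic
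ones by $\chi$, are bounded on $H^\gamma$ and on Lebesgue spaces. So the claim follows
from \eqref{KT}. The term $\I F_1(t)=\int_0^tS(t-\tau)(0,F_1(\tau))\,d\tau$ is then
handled by Minkowski's inequality and the bound for free solutions.
\end{proof}

\begin{lemma}\label{LEM:exp}
Let $s<1$ satisfy \eqref{range}. Then a suitable $s$-admissible pair exists,
and every such pair satisfies \eqref{room} with $a=1-s$.
\end{lemma}

\begin{proof}
Define $q$ and $\wt q$ from finite $r$ and $\wt r>1$ by $\frac1q+\frac2r=1-s$ and
$\frac1{\wt q}+\frac2{\wt r}=3-s$. Admissibility and dual admissibility then read
\begin{equation}\label{adm}
\frac{3-4s}6\le\frac1r\le\frac{1-s}2,\qquad
\frac{2-s}2\le\frac1{\wt r}\le\frac{7-4s}6 .
\end{equation}
Take $\wt r=\frac2{2-s}$ if $k=2$, and $\wt r=\frac6{7-4s}$ if $k\ge3$.
In the latter case, $\wt r>1$ because $s>\frac14$. Let $r=\max(k\wt r,\frac2{1-s})$.
If $r=\frac2{1-s}$, which is always so for $k=2$, then $q=\infty$, and
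\eqref{adm} and \eqref{suit} hold. Otherwise $r=\frac{6k}{7-4s}$. In this case,
the lower bound on $\frac1r$ in \eqref{adm} is equivalent to $s\ge\frac34-\frac1{k-1}$, and
\[
\frac1{\wt q}-\frac kq=2-(k-1)(1-s)\ge0
\]
because $s\ge1-\frac2{k-1}$. Thus $(q,r)$ is suitable.

For any suitable pair, \eqref{suit} and \eqref{adm} give
$\frac{k-1}r\le\frac{(k-1)(7-4s)}{6k}$. The right-hand side is less than $\frac{2-s}2$
exactly when $(k-4)(1-s)<3$, and this holds since $(k-1)(1-s)\le2$.
\end{proof}

\subsection{Estimating the nonlinearity}

Let $s<1$ satisfy \eqref{range}, fix exponents as in \eqref{suit}, and let
$\M=\M(s,r,1-s)$. For an interval $J\subset[0,1]$, define
\[
Y(J)=L^{k\wt q}(J;B),\qquad
\zeta(J)=\sum_{\ell=1}^k\|\wick{\Psi^\ell}\|_{L^k(J;\M)} .
\]
By Proposition \ref{PROP:wick} and Lemma \ref{LEM:exp}, $\zeta([0,1])<\infty$ almost
surely, and we work on this event. Since $k\wt q\le q$, we have
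$\|v\|_{Y([0,T])}\le\|v\|_{X^s(T)}$. Both time exponents $k\wt q$ and $k$ are finite,
so $\|v\|_{Y(J)}$ and $\zeta(J)$ tend to zero as $J$ shrinks to a point. This is why
the critical case will need no separate treatment.

\begin{proposition}\label{PROP:non}
There is a deterministic constant $C_0$, independent of $J$, such that
$\|S(t)\phi\|_{X^s(1)}\le C_0\|\phi\|_{\HH^s}$ and
\begin{align}
\big\|\I\big(\ind_JF_\Psi(0)\big)\big\|_{X^s(1)}&\le C_0\,\zeta(J),\label{N1}\\
\big\|\I\big(\ind_J(F_\Psi(v)-F_\Psi(w))\big)\big\|_{X^s(1)}
&\le C_0\big(R^{k-1}+\zeta(J)\big)\|v-w\|_{Y(J)}\label{N2}
\end{align}
whenever $\|v\|_{Y(J)},\|w\|_{Y(J)}\le R\le1$.
\end{proposition}

\begin{proof}
H\"older's inequality, $r\ge k\wt r$, and \eqref{mult} give
\begin{align*}
\|f_1\cdots f_k\|_{L^{\wt q}(J;L^{\wt r})}&\le\prod_{j=1}^k\|f_j\|_{Y(J)},\\
\|\wick{\Psi^\ell}f_1\cdots f_{k-\ell}\|_{L^1(J;H^{s-1})}
&\le\zeta(J)\prod_{j=1}^{k-\ell}\|f_j\|_{Y(J)},\qquad1\le\ell\le k .
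\end{align*}
In the second line, there are at most $k$ factors, each in $L^k$ in time.
Now use $F_\Psi(0)=\wick{\Psi^k}$ and $v^m-w^m=(v-w)\sum_{i<m}v^iw^{m-1-i}$,
and apply Lemma \ref{LEM:str}.
\end{proof}

\subsection{Local well-posedness}

We keep the notation of the previous subsection, and assume $s<1$ in Steps 1--3.

\smallskip\noindent
\emph{Step 1: Existence and dependence on the data.}
Fix $R\in(0,1]$ with $C_0R^{k-1}\le\frac14$, and set
\[
\eta(t)=\|S(\cdot)\phi\|_{Y([0,t])}+C_0\,\zeta([0,t]),\qquad
T=1\wedge\inf\big\{t\in[0,1]:\eta(t)\ge\tfrac R4\big\}.
\]
The process $\eta$ is continuous and starts at $0$. It is adapted, because
$\zeta([0,t])$ is the limit in probability of the same quantity for $\Psi_N$.
Hence $T$ is an almost surely positive stopping time, and $\eta(T)\le\frac R4$.

Write $Y=Y([0,T])$, and let $\phi'$ satisfy $C_0\|\phi'-\phi\|_{\HH^s}\le\frac R4$.
By Proposition \ref{PROP:non},
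\[
\|\Gamma_{\phi'}(0)\|_Y\le\tfrac R2,\qquad
\|\Gamma_{\phi'}(v)-\Gamma_{\phi'}(w)\|_{X^s(T)}\le\tfrac12\|v-w\|_Y
\]
for $v,w$ in the closed ball of radius $R$ in $Y$. So $\Gamma_{\phi'}$ is a contraction
of this ball, and its fixed point $v_{\phi'}$ lies in $X^s(T)$. Extended by zero
after $T$, it is adapted, as the Picard iterates are. Subtracting the equations
for two such data gives
\[
\|v_{\phi'}-v_{\phi''}\|_{X^s(T)}\le2C_0\|\phi'-\phi''\|_{\HH^s}.
\]

\smallskip\noindent
\emph{Step 2: Uniqueness.}
Let $v,w\in X^s(T')$ solve \eqref{mild}, where $0<T'\le1$ is arbitrary. Let $t_0$ be the
largest time such that $v=w$ on $[0,t_0]$, and suppose that $t_0<T'$. Choose
$J=[t_0,t_1]$, with $t_1>t_0$, so short that $\|v\|_{Y(J)},\|w\|_{Y(J)}\le R$ and
$C_0\zeta(J)\le\frac14$. On $J$, we have $v-w=\mp\I\big(\ind_J(F_\Psi(v)-F_\Psi(w))\big)$.
Then \eqref{N2} gives $\|v-w\|_{Y(J)}\le\frac12\|v-w\|_{Y(J)}$. Thus $v=w$ on $J$,
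which contradicts the choice of $t_0$.

\smallskip\noindent
\emph{Step 3: The classes with $\sigma<s$.}
Let $\sigma<s$ satisfy \eqref{range}, and let $(q_1,r_1)$ be a suitable $\sigma$-admissible
pair. Multiplying both exponents by $\frac{1-\sigma}{1-s}>1$ produces an $s$-admissible pair.
Applying Lemma \ref{LEM:str} to \eqref{mild} with that pair on the left-hand side,
we find that $v_\phi\in L^{q_1}_TL^{r_1}$. Hence $v_\phi\in X^\sigma(T)$, and it is
unique in this space by Step 2 at regularity $\sigma$ and Remark \ref{REM:same}.

\smallskip\noindent
\emph{Step 4: The case $s\ge1$.}
Apply Step 1 at the regularity $s_0=1-\frac1k$, which satisfies \eqref{range}.
For $s_0$, the pair constructed in Lemma \ref{LEM:exp} is $(q,r)=(\infty,2k)$.
We obtain a stopping time $T$ and a solution $v\in L^\infty_T(H^{s_0}\cap L^{2k})$,
so that $v^k\in L^\infty_TL^2$. Since $\frac{k-1}{2k}<\frac12$, condition
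\eqref{room} now holds for every $a\in(0,1)$. By Proposition \ref{PROP:wick} and
\eqref{mult}, almost surely $F_\Psi(v)\in L^1_TH^{-a}$ for all such $a$.
Lemma \ref{LEM:str} then gives $v\in X^\sigma(T)$ for every $\sigma\in(0,1)$ and every
$\sigma$-admissible pair, with the same $T$. The same bounds, applied to differences,
give Lipschitz dependence in $X^\sigma(T)$. Uniqueness follows from Step 2 at
regularity $\sigma$.

\smallskip
In all cases, $u=\Psi+v$ lies in $C([0,T];H^{-\eps})$ by the last assertion of
Proposition \ref{PROP:wick}. Theorem \ref{THM} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain,
\emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation},
Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{DPD} G.~Da Prato, A.~Debussche,
\emph{Strong solutions to the stochastic quantization equations},
Ann. Probab. 31 (2003), 1900--1916.

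\bibitem{GV} J.~Ginibre, G.~Velo,
\emph{Generalized Strichartz inequalities for the wave equation},
J. Funct. Anal. 133 (1995), 50--68.

\bibitem{GKO} M.~Gubinelli, H.~Koch, T.~Oh,
\emph{Renormalization of the two-dimensional stochastic nonlinear wave equations},
Trans. Amer. Math. Soc. 370 (2018), 7335--7359.

\bibitem{GKOT} M.~Gubinelli, H.~Koch, T.~Oh, L.~Tolomeo,
\emph{Global dynamics for the two-dimensional stochastic nonlinear wave equations},
Int. Math. Res. Not. (2022); arXiv:2005.10570.

\bibitem{KT} M.~Keel, T.~Tao,
\emph{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998), 955--980.

\bibitem{LS} H.~Lindblad, C.~Sogge,
\emph{On existence and scattering with minimal regularity for semilinear wave equations},
J. Funct. Anal. 130 (1995), 357--426.

\bibitem{McK} H.\,P.~McKean,
\emph{Statistical mechanics of nonlinear wave equations. IV. Cubic Schr\"odinger},
Comm. Math. Phys. 168 (1995), 479--491.

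\bibitem{Nel} E.~Nelson,
\emph{A quartic interaction in two dimensions},
in: Mathematical Theory of Elementary Particles, M.I.T. Press, 1966, 69--73.

\bibitem{Nik} S.\,M.~Nikol'ski\u{\i},
\emph{Approximation of Functions of Several Variables and Imbedding Theorems},
Springer, 1975.

\bibitem{ORT} T.~Oh, T.~Robert, N.~Tzvetkov,
\emph{Stochastic nonlinear wave dynamics on compact surfaces},
Ann. H. Lebesgue 6 (2023); arXiv:1904.05277.

\bibitem{OT} T.~Oh, L.~Thomann,
\emph{Invariant Gibbs measures for the 2-$d$ defocusing nonlinear wave equations},
Ann. Fac. Sci. Toulouse Math. 29 (2020); arXiv:1703.10452.

\bibitem{Sim} B.~Simon,
\emph{The $P(\varphi)_2$ Euclidean (Quantum) Field Theory},
Princeton University Press, 1974.

\bibitem{Tol} L.~Tolomeo,
\emph{Global well-posedness of the two-dimensional stochastic nonlinear wave equation
on an unbounded domain},
Ann. Probab. 49 (2021); arXiv:1912.08667.

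\end{thebibliography}

\end{document}
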